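\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\xbp}{\mathsf{x}_{\rm BP}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxtimes}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The decoding threshold of Gallager codes\\ on binary asymmetric channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a formula for the conditional entropy of regular Gallager codes on an
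arbitrary binary-input memoryless channel. For all degrees $2\le C<K$ the entropy
per bit converges to the largest value that the replica symmetric entropy takes on
a fixed point of density evolution. For $C\ge3$ this gives the critical noise level
of optimal decoding, which is the same at all decoding temperatures $T\le1$. We
further expand this level at large degrees, and show that on the Z-channel a linear
code can have a strictly higher threshold than its random cosets.
\end{abstract}

\section{Introduction}

A code is judged first of all by the amount of noise it can correct. For the
low-density parity-check codes of Gallager \cite{Gal} there are two answers, one
for belief propagation (BP) and one for optimal decoding. The first follows from a
recursion on a tree, known as density evolution. The second depends on the whole
graph. Since the work of Sourlas \cite{Sou} it has mostly been computed with the
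methods of spin glass theory, where it appears as a first order phase transition
\cite{Mon01}.

Most of this work concerns symmetric channels, on which all codewords are
equivalent. For asymmetric channels, such as the Z-channel, density evolution was
established by Wang, Kulkarni and Poor \cite{WKP}. Optimal decoding was studied by
Neri, Skantzos and Boll\'e \cite{NSB}. Using the replica method they obtained a free
energy, and they located the transition by comparing two of its saddle points. A
frozen ansatz then gave a vertical phase boundary below the Nishimori temperature.
These derivations are heuristic.

Proofs have been confined to symmetric channels. The erasure channel is treated in
\cite{MMU}. Montanari \cite{Mon05} showed by interpolation that the replica formula
bounds the entropy from below when the check degree is even, and Kudekar and Macris
\cite{KM} extended the bound to odd degrees for certain channels. The closest
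result to ours is that of Giurgiu, Macris and Urbanke \cite{GMU}. They proved that
spatial coupling does not change the entropy, and combined this with threshold
saturation \cite{KRU} to prove the replica formula for a large class of ensembles.
They need both a symmetric channel and an even check degree.

The obstacle on asymmetric channels is a loss of convexity. Interpolation gives an
inequality when the contribution of a check is a convex function of the message
distribution. This is the condition POS of the general theorems for random factor
graphs \cite{CKPZ,CHLMPP}, and we will see that a parity check violates it once the
messages are asymmetric. The same difficulty is known from the assortative block
model. There Dominguez and Mourrat \cite{DM} showed that the limiting free energy,
if it exists, is attained at some saddle point, and left open which one.

In this paper we prove that the limit exists for regular Gallager codes on every
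binary-input memoryless channel, and we identify the saddle point
(Theorem~\ref{th:main}). The source is unbiased throughout. The idea of passing
through a coupled code is taken from \cite{GMU}. The new step is that no convexity
is needed if the interpolation preserves the translation symmetry of a ring. All
blocks of the ring then carry the same message distribution, so it does not matter
which blocks a check connects. As consequences we prove the vertical phase boundary
predicted in \cite{NSB}, and we extend the large degree expansion given there. Its
leading term is confirmed, while its remainder estimate turns out to be too small on
the Z-channel.

The plan is the following. Section~\ref{sec:defs} defines the model and states the
entropy formula. Section~\ref{sec:stat} introduces a planted ensemble with soft
checks. In section~\ref{sec:ring} we study the coupled ring, and in
section~\ref{sec:free} we use it to prove the formula. Section~\ref{sec:crit}
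derives the critical noise levels, and section~\ref{sec:disc} discusses what remains
open. Two appendices contain the auxiliary proofs.

\section{Model definitions}\label{sec:defs}

\subsection{Gallager codes and channels}

Fix integers $2\le C<K$ and let $R=1-C/K$. We take $M$ spins with $C$ sockets each
and $CM/K$ checks with $K$ slots each. The graph $G$ is a uniformly random bijection
from slots to sockets. For $\tau\in\{-1,1\}^M$ we write $\tau_\alpha$ for the product
of the $K$ spins attached to the check $\alpha$. The codewords are the $\tau$ with
$\tau_\alpha=1$ for all $\alpha$. The transmitted word $\sigma$ is a uniformly random
codeword. Logarithms are natural.

A sufficient statistic for one channel output is the posterior mean $m\in[-1,1]$ of
a uniform input. Its law $\cc$ belongs to the set $\cP$ of probability measures on
$[-1,1]$ with mean zero. Given the input $s=\pm1$, the law of $m$ is $(1+sm)\cc(dm)$.
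We identify the channel with $\cc$, and write $\mu_l(\cc)=\int m^l\cc(dm)$. The
channel is symmetric when $\cc$ is even. The useless channel is $\zero=\delta_0$ and
the perfect channel is $\one=\frac12(\delta_1+\delta_{-1})$.

The binary asymmetric channel flips $+1$ with probability $q$ and $-1$ with
probability $p$. It corresponds to
\begin{equation}\label{eq:bac}
\cc=\frac{1-q+p}{2}\,\delta_{\frac{1-p-q}{1-q+p}}
   +\frac{1+q-p}{2}\,\delta_{-\frac{1-p-q}{1+q-p}} .
\end{equation}

\subsection{Decoding and density evolution}

For $\sa,\sbb\in\cP$ let $\sa\cn\sbb$ be the law of $mu$, with $m\sim\sa$ and
$u\sim\sbb$ independent. Let $\sa\vn\sbb$ be the channel that observes one spin
independently through $\sa$ and $\sbb$:
\[
\int\varphi\,d(\sa\vn\sbb)=\iint(1+mu)\,\varphi\Big(\frac{m+u}{1+mu}\Big)\sa(dm)\sbb(du).
\]
With $\Lambda(t)=(1+t)\log(1+t)$ we define
\begin{equation}\label{eq:JI}
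J(\sa,\sbb)=\iint\Lambda(mu)\,\sa(dm)\sbb(du),\qquad
I(\sa)=J(\one,\sa)=\sum_{l\ge2\ {\rm even}}\frac{\mu_l(\sa)}{l(l-1)} .
\end{equation}
Here $I(\sa)$ is the mutual information of the channel $\sa$ with uniform input.
The maps $I$, $J$ and $\mu_l$ are extended linearly to differences of measures.

We write $\sa\preceq\sa'$ if $\int\varphi\,d\sa\le\int\varphi\,d\sa'$ for all
continuous convex $\varphi$. Thus $\zero\preceq\sa\preceq\one$, and processing the
output of a channel lowers it in this order. The space $\cP$ is weakly compact,
$\vn$ and $\cn$ are continuous and monotone, and monotone sequences converge.
Moreover, for $\sa\preceq\sa'$ and $\sbb\preceq\sbb'$,
\begin{gather}
I(\sa\vn\sbb)=I(\sa)+I(\sbb)-J(\sa,\sbb),\label{eq:P1}\\
J(\sa'-\sa,\sbb'-\sbb)\ge0,\label{eq:P2}\\
J(\sa'-\sa,\sbb)\le2\mu_2(\sbb)\,I(\sa'-\sa),\qquad
\mu_2(\sa'-\sa)\le2I(\sa'-\sa),\label{eq:P3}\\
\Big|\int\varphi\,d(\sa'-\sa)\Big|\le\tfrac12\sup|\varphi''|\;\mu_2(\sa'-\sa).\label{eq:P4}
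\end{gather}
In the last line $\varphi$ is $C^2$ on an interval containing both supports. These
facts are proved in appendix~\ref{app:A}; for their symmetric counterparts see
\cite{KYMP}.

The fixed point equation of density evolution is
\begin{equation}\label{eq:DE}
\sx=\cc\vn\sy^{\vn(C-1)},\qquad \sy=\sx^{\cn(K-1)} .
\end{equation}
To a solution we associate the entropy
\begin{equation}\label{eq:s}
s(\sx)=R\log2+C\,I(\sy)-I(\cc\vn\sy^{\vn C})-\frac{C(K-1)}{K}J(\sx,\sy).
\end{equation}
These are the replica symmetric equation and entropy of \cite[section 5.1]{NSB} for
an unbiased source at $T=1$. The cavity field of a spin $s$ used there is
$s\operatorname{atanh}m$, with $m$ drawn from $(1+sm)\sx(dm)$.

The ferromagnetic solution $\sx=\one$ always exists and has $s(\one)=0$. Iterating
(\ref{eq:DE}) from $\zero$ gives the smallest solution, which we call $\xbp$. The
solutions form a compact set, so we can define
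\[
s^*(\cc)=\max\{s(\sx):\ \sx\in\cP\text{ solves (\ref{eq:DE})}\}\ \ge0 .
\]
Let $P(\tau|G,m)$ be the posterior distribution of the transmitted word given the
outputs $m=(m_1,\dots,m_M)$.

\begin{theorem}\label{th:main}
For all $2\le C<K$ and every $\cc\in\cP$,
\[
-\frac1M\log P(\sigma|G,m)\longrightarrow s^*(\cc)\qquad\text{in }L^1
\]
as $M\to\infty$ with $CM/K$ an integer. In particular, the conditional entropy per
bit of the random code $G$ converges in probability to $s^*(\cc)$.
\end{theorem}

The proof occupies the next three sections.

\section{Statistical mechanics of the planted ensemble}\label{sec:stat}

\subsection{The partition function}

We enlarge the model in three ways.

First, the spins are divided into $L$ blocks of $n$ spins, indexed by
$z\in\mathbb Z_L$. Fix $1\le w\le L$. Every check has a type $t=(a;j_1,\dots,j_K)$,
with a position $a\in\mathbb Z_L$ and offsets $0\le j_k<w$. Its $k$-th slot is
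assigned to block $a+j_k$. A \emph{design} $\bN=(N_t)$ lists the number of checks of
each type. Under the law $P_0$ the slots assigned to a block are attached to distinct,
uniformly random sockets of that block. The remaining sockets are called free.

Second, we fix $\theta\in(0,1]$. A check has weight $1+\theta\tau_\alpha$, and we only
allow designs that assign at most $\theta Cn$ slots to each block.

Third, each spin is revealed to the receiver independently with probability $\eps$.
The channel becomes $\cc_\eps=(1-\eps)\cc+\eps\one$.

The partition function is
\begin{equation}\label{eq:Z}
Z_\theta(G,m)=2^{-Ln}\sum_\tau\prod_\alpha(1+\theta\tau_\alpha)\prod_i(1+m_i\tau_i).
\end{equation}
Expanding the first product shows that $Z_\theta(G,0)$ is a polynomial in $\theta$ with
nonnegative coefficients and constant term one. Hence
\begin{equation}\label{eq:grif}
1\le Z_\theta(G,0)\le Z_1(G,0).
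\end{equation}
The \emph{planted ensemble} is the following law of $(G,\sigma,m)$:
\begin{equation}\label{eq:planted}
\frac{1}{\mathcal N}\,P_0(G)\,2^{-Ln}\prod_\alpha(1+\theta\sigma_\alpha)
\prod_i(1+m_i\sigma_i)\cc_\eps(dm_i),\qquad
\mathcal N=\sum_GP_0(G)Z_\theta(G,0).
\end{equation}
We denote its expectation by $\E$ and put $F_\bN(\eps)=\E\log Z_\theta$. The data $D$
consist of $G$, $m$ and the set of revealed spins. The law of $\sigma$ given $D$ is
exactly the Gibbs measure of (\ref{eq:Z}), whose average we write as
$\langle\cdot\rangle$.

Constants $A_0$ depend only on $C,K$, and constants $A_\theta$ only on $C,K,\theta$.
In sections \ref{sec:stat}--\ref{sec:free}, the symbols $O$ and $o$ refer to
$n\to\infty$ at fixed $C,K,\theta,L,w$, uniformly in $\eps$ and in the design. An event
has \emph{overwhelming probability} if its complement has probability smaller than
every power of $1/n$.

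\subsection{Self-averaging and pinning}

The pattern of a check is the vector $s\in\{-1,1\}^K$ of the values of $\sigma$ at its
slots. Put $\psi_\theta(s)=2^{-K}(1+\theta s_1\cdots s_K)$. The next two lemmas hold for
$0<\theta\le1$ and are proved in appendix~\ref{app:B}.

\begin{lemma}\label{lem:count}
We have $\mathcal N\le n^{O(1)}$. With overwhelming probability every block contains
$n/2+O(\sqrt n\log n)$ positive spins, and for all $t,s$ there are
$N_t\psi_\theta(s)+O(\sqrt n\log n)$ checks of type $t$ and pattern $s$. On this event
the sum of $\sigma$ over the free sockets of any block is $O(\sqrt n\log n)$.
\end{lemma}

Suppose that each spin carries a mark, drawn independently from a channel that acts on
$\sigma_i$ and may depend on the block. The outputs $m_i$ are an example. Let $f$ be a
function of the graph and the marks, invariant under relabelling the spins of a block
or the checks of a type. We call $f$ \emph{$B$-Lipschitz} if it changes by at most $B$
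when one check is inserted or deleted, or one mark is changed.

\begin{lemma}\label{lem:conc}
If $f$ is $B$-Lipschitz, then $f-\E f=O(B\sqrt n\log n)$ with overwhelming probability
and in $L^2$, uniformly in the mark channels. If $\E'$ refers to parameters
$(\theta',\bN')$ and the same mark channels, then
\[
|\E f-\E'f|\le A_0B\sum_{t,s}|N_t\psi_\theta(s)-N'_t\psi_{\theta'}(s)|+O(B\sqrt n\log n).
\]
\end{lemma}

For $\theta<1$ the function $\log Z_\theta$ is $B_\theta$-Lipschitz with
\begin{equation}\label{eq:B}
B_\theta=2C\log\frac{2}{1-\theta}.
\end{equation}
Indeed, inserting a check multiplies $Z_\theta$ by a factor in $[1-\theta,1+\theta]$, and
$Z_\theta$ does not depend on $m_i$ once the checks at $i$ are deleted. This holds for
every channel, including those with infinite log-likelihood ratios.

Let $D^i$ be the data when spin $i$ is not revealed and only its ordinary channel output
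is kept. Define $D^{ij}$ similarly. The second part of the next lemma is a form of the
pinning lemma \cite{Mon08,CKPZ}. We write $\Cov$ for covariance under the Gibbs measure.

\begin{lemma}\label{lem:pin}
Let $\theta<1$. The function $F_\bN$ is convex, and
\begin{gather}
F_\bN'(\eps)=\sum_i\big[\log2-I(\cc)-H(\sigma_i|D^i)\big]+o(n),\label{eq:deriv}\\
\int_0^1d\eps\sum_{i,j}\E\,\Cov(\tau_i,\tau_j)^2=O(n).\label{eq:pin}
\end{gather}
If some blocks are always revealed, the same holds with these blocks left out of the sums.
\end{lemma}

\begin{proof}
Since the Gibbs measure is the posterior,
\[
F_\bN=H(\sigma|D)-Ln\log2+\sum_i\E\log(1+m_i\sigma_i)+\sum_\alpha\E\log(1+\theta\sigma_\alpha).
\]
The last sum does not depend on $\eps$. The one before it is affine in $\eps$, with slope
$\sum_i[\log2-I(\cc)]+o(n)$ by Lemma~\ref{lem:count}. Give each spin its own probability
$\eps_i$ of being revealed. Then $H(\sigma|D)$ is affine in each $\eps_i$. By the chain rule
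its first derivatives are $-H(\sigma_i|D^i)$, and its mixed second derivatives are the mutual
informations $I(\sigma_i;\sigma_j|D^{ij})\ge0$. This gives convexity and (\ref{eq:deriv}).

Integrating the second derivative gives
$\int_0^1\sum_{i\ne j}I(\sigma_i;\sigma_j|D^{ij})\,d\eps\le Ln\log2$. By Pinsker's inequality,
$\E\,\Cov(\tau_i,\tau_j)^2\le2I(\sigma_i;\sigma_j|D)=2(1-\eps)^2I(\sigma_i;\sigma_j|D^{ij})$ for
$i\neq j$. The diagonal terms contribute at most $Ln$.
\end{proof}

\section{A detour through coupled codes: the ring}\label{sec:ring}

\subsection{Symmetry in place of convexity}

A hard check whose incoming messages have law $\sx$ contributes
\begin{equation}\label{eq:W}
W(\sx)=J(\sx,\sx^{\cn(K-1)})=\sum_{l\ge2}\frac{(-1)^l\mu_l(\sx)^K}{l(l-1)}
\end{equation}
to $\log Z_1$. Let $\check\sx$ be the reflection of $\sx$, and move along the segment
$\frac{1+t}2\sx+\frac{1-t}2\check\sx$ with $0<t<1$. The even moments are constant and the odd
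ones are proportional to $t$. If $\mu_3,\mu_5,\dots$ are positive, as they are for the
Z-channel, then $W$ is strictly concave along this segment. So the convexity on which the
usual interpolation bounds rest is absent. We will instead show that the remainder of a
suitable interpolation vanishes.

In the rest of this section $\theta<1$. For $j=(j_1,\dots,j_K)$ let the \emph{orbit} $[j]$
consist of one check of type $(a;j)$ for every $a\in\mathbb Z_L$. Every orbit uses exactly
$K$ sockets of each block.

\begin{lemma}\label{lem:orbit}
Let $\bN$ be a sum of orbits such that $\bN+[j]$ is an allowed design. For every $j'$,
\[
\int_0^1\big|F_{\bN+[j]}(\eps)-F_{\bN+[j']}(\eps)\big|\,d\eps=o(1).
\]
\end{lemma}

\begin{proof}
We work in the planted ensemble of $\bN$. Each block has the same number
$n_f\ge(1-\theta)Cn$ of free sockets. We write $\simeq$ for equality up to a term that tends
to zero in $L^1(d\eps)$, uniformly in $\bN$.

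\emph{Step 1: adding the orbit.} Attach the $KL$ slots of $[j]$ to distinct, uniformly random
free sockets of their blocks, and include this choice in $\E$. The partition function is
multiplied by
\[
\xi=\Big\langle\prod_{\alpha\in[j]}(1+\theta\tau_\alpha)\Big\rangle\in[(1-\theta)^L,2^L].
\]
The planted law of $(G,m)$ has a density proportional to $Z_\theta$ with respect to
$P_0\otimes\cc_\eps^{\otimes Ln}$. Therefore
\[
F_{\bN+[j]}-F_\bN=\frac{\E[(\bar\xi-1)(\log Z_\theta-F_\bN)]+\E[\xi\log\xi]}{\E\bar\xi},
\]
where $\bar\xi$ is the average of $\xi$ over the new sockets. We have
$\bar\xi=\E[\zeta(\sigma)|D]$ with
\[
\zeta(\sigma)=\prod_{a\in\mathbb Z_L}\Big(1+\theta\prod_{k=1}^K\bar\sigma_{a+j_k}\Big)+O(1/n).
\]
Here $\bar\sigma_z$ is the mean of $\sigma$ over the free sockets of block $z$, and the error
comes from sampling without replacement. Since $K\ge3$, Lemma~\ref{lem:count} gives
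$\|\bar\xi-1\|_2=O(1/n)$. Together with Lemma~\ref{lem:conc} this yields
\[
F_{\bN+[j]}-F_\bN=\E[\xi\log\xi]+o(1).
\]

\emph{Step 2: factorization.} At a cost $O(1/n)$ we may draw the new sockets independently.
Each of them belongs to a given spin with probability at most $1/((1-\theta)n)$. For any
function $|h(\tau)|\le1$, a suitable choice of signs gives
\[
\sum_i|\Cov(h,\tau_i)|=\Cov\Big(h,\sum_i\pm\tau_i\Big)
\le\Big(\sum_{i,i'}|\Cov(\tau_i,\tau_{i'})|\Big)^{1/2}.
\]
By (\ref{eq:pin}), the average of the right side over the data and $\eps$ is $O(n^{3/4})$. We
expand the product in $\xi$ and use this bound to split off one spin at a time. This gives
\begin{equation}\label{eq:step2}
\E[\xi\log\xi]\simeq\E\int\xi_0\log\xi_0\prod_{a,k}\rho_{a+j_k}(du_{a,k}),\qquad
\xi_0=\prod_a\Big(1+\theta\prod_ku_{a,k}\Big),
\end{equation}
where $\rho_z$ is the empirical law of the magnetizations $\langle\tau_e\rangle$ over the free
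sockets $e$ of block $z$.

\emph{Step 3: concentration of $\rho_z$.} We claim that for every continuous $\varphi$,
\begin{equation}\label{eq:rho}
\E\Big|\int\varphi\,d\rho_z-\E\int\varphi\,d\rho_z\Big|\simeq0 .
\end{equation}
Concentration of this kind was proved under a different perturbation by Barbier and Panchenko
\cite{BP}. Here we need it for the uniform revealing of spins, which respects the symmetry of
the ring.

The functions satisfying (\ref{eq:rho}) form a closed subspace of $C[-1,1]$. It contains the
constants. It contains $\varphi(m)=m$, because $\int m\,d\rho_z=\E[\bar\sigma_z|D]$. We show next
that it contains $\varphi_\sbb(m)=\int\Lambda(mu)\sbb(du)$ for every $\sbb\in\cP$ supported in
$[-\theta,\theta]$.

Let $\lambda=n^{-1/4}$. Observe the spin at each free socket $e$ of block $z$ through an
independent test channel $(1-\lambda)\zero+\lambda\sbb$, with output $u_e$. Put
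\[
\Gamma=\log\Big\langle\prod_e(1+u_e\tau_e)\Big\rangle
=\sum_e\log\big(1+u_e\langle\tau_e\rangle_{<e}\big),
\]
where $\langle\cdot\rangle_{<e}$ is the posterior given $D$ and the tests that precede $e$ in a
fixed order of the sockets. Averaging each term over its own test gives
\begin{equation}\label{eq:Gamma}
\E[\Gamma|D]=\lambda\sum_e\E\big[\varphi_\sbb(\langle\tau_e\rangle_{<e})\,\big|\,D\big].
\end{equation}
We may generate tests at all sockets of the block, include them in the marks, and use only
those at free sockets. Each test factor lies in $[1-\theta,1+\theta]$, so the argument for
(\ref{eq:B}) shows that $\Gamma$ is $A_\theta$-Lipschitz. By Lemma~\ref{lem:conc}, the standard
deviation of $\E[\Gamma|D]/(\lambda n_f)$ is $O(n^{-1/4}\log n)$.

It remains to remove the tests from the right side of (\ref{eq:Gamma}). The function
$Q_i(\eps)=\E\langle\tau_i\rangle^2$ is nondecreasing with values in $[0,1]$; set $Q_i=1$ for
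$\eps>1$. The tests can be simulated by revealing each spin with an additional independent
probability $C\lambda$. Conditional expectations are orthogonal projections, so for every socket
$e$ of spin $i$, free or not,
\[
\E\big(\langle\tau_i\rangle_{<e}-\langle\tau_i\rangle\big)^2\le Q_i(\eps+C\lambda)-Q_i(\eps).
\]
The integral of the right side over $\eps$ is at most $C\lambda$. As $\varphi_\sbb$ is Lipschitz,
\[
\int_0^1d\eps\;\E\Big|\int\varphi_\sbb\,d\rho_z-\frac{\E[\Gamma|D]}{\lambda n_f}\Big|=O(\sqrt\lambda).
\]
This proves (\ref{eq:rho}) for $\varphi_\sbb$.

Finally, suppose that a signed measure $\eta$ annihilates $1$, $m$ and all $\varphi_\sbb$. Taking
two-point laws $\sbb$ shows that $u\mapsto\int\Lambda(mu)\eta(dm)$ is linear on $[-\theta,\theta]$.
Its power series then shows that all moments of $\eta$ vanish, so $\eta=0$. By the Hahn--Banach
theorem (\ref{eq:rho}) holds for all continuous $\varphi$.

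\emph{Step 4: symmetry.} The design $\bN$ is invariant under rotations of the ring. Hence
$\bar\rho=\E\rho_z$ does not depend on $z$. Approximating $\xi_0\log\xi_0$ uniformly by polynomials
and using (\ref{eq:rho}), we may replace every $\rho_z$ in (\ref{eq:step2}) by $\bar\rho$. The
result does not depend on $j$.
\end{proof}

Let $F_n$ be the value of $F_\bN$ for a single block with $\lfloor\theta Cn/K\rfloor$ checks. Let
$F_{\rm ring}$ be its value for the \emph{ring design}, in which
$N_t=\lfloor\theta Cn/(Kw^K)\rfloor$ for every type $t$.

\begin{proposition}\label{pr:ring}
For fixed $L$ and $w$ we have $\sup_\eps|F_{\rm ring}(\eps)-LF_n(\eps)|=o(n)$.
\end{proposition}

\begin{proof}
The design made of $\lfloor\theta Cn/K\rfloor$ copies of the orbit $[0,\dots,0]$ describes $L$
independent blocks, so its value is $LF_n$. Delete at most $w^K$ of its orbits, so that as many
remain as in the ring design. By Lemma~\ref{lem:conc} this costs $o(n)$. Now replace the orbits
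one at a time by those of the ring design. There are $O(n)$ steps, so by Lemma~\ref{lem:orbit} the
total change is $o(n)$ in $L^1(d\eps)$. Both functions are $O(n)$-Lipschitz in $\eps$ by
(\ref{eq:deriv}), which makes the estimate uniform.
\end{proof}

\subsection{Fronts of coupled density evolution}

For soft checks the two halves of density evolution are
\[
Y(\sx)=(1-\theta)\zero+\theta\,{\rm Law}(\theta m_1\cdots m_{K-1}),\qquad
X_\eps(\sy)=\cc_\eps\vn\sy^{\vn(C-1)},
\]
with independent $m_k\sim\sx$. The first term of $Y$ accounts for the free sockets. The Bethe
functional is
\begin{gather*}
\Phi_\eps(\sx)=V_\eps(Y(\sx))+U(\sx)-C\,J(\sx,Y(\sx)),\\
V_\eps(\sy)=I(\cc_\eps)+C\,I(\sy)-I(\cc_\eps\vn\sy^{\vn C}),\qquad U(\sx)=\frac CKJ(\sx,Y(\sx)).
\end{gather*}
It is affine in $\eps$ with slope $g(Y(\sx))$, where
\[
g(\sy)=I(\cc\vn\sy^{\vn C})-I(\cc)\in[0,\log2]
\]
is continuous and monotone. Let $\Phi^*_\theta(\eps)$ be the maximum of $\Phi_\eps$ over the fixed
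points of $X_\eps\circ Y$. These form a compact set, which contains the limit of the iteration
from $\zero$. The definitions also make sense at $\theta=1$, where
\begin{equation}\label{eq:sPhi}
s^*(\cc)=R\log2-I(\cc)+\Phi_1^*(0).
\end{equation}

The coupled recursion acts on profiles $(\sx_z)$ through
\begin{equation}\label{eq:cDE}
\bar\sx_a=\frac1w\sum_{j=0}^{w-1}\sx_{a+j},\qquad \sy_a=Y(\bar\sx_a),\qquad
\bar\sy_z=\frac1w\sum_{j=0}^{w-1}\sy_{z-j},\qquad \sx_z\leftarrow X_\eps(\bar\sy_z).
\end{equation}
We first run it on the half line. That is, we hold $\sx_z=\pi$ fixed for $z<0$ and update all
$z\ge0$ in parallel. The next lemma adapts the shift argument for potential functions
\cite{YJNP,KYMP} to asymmetric messages and to a general boundary value $\pi$.

\begin{lemma}\label{lem:front}
Let $\theta<1$ and $\pi\in\cP$.
\begin{itemize}
\item[(a)] If $X_\eps(Y(\pi))\succeq\pi$, the recursion started from $\one$ on $z\ge0$ converges to
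a profile that is nondecreasing in $z$. Call its limit at $+\infty$ $\pi_w^+$.
\item[(b)] If $X_\eps(Y(\pi))\preceq\pi$, the recursion started from $\zero$ on $z\ge0$ converges to
a profile that is nonincreasing in $z$. Call its limit at $+\infty$ $\pi_w^-$.
\end{itemize}
In each case $\pi_w^\pm$ is a fixed point of $X_\eps\circ Y$, and
$\Phi_\eps(\pi_w^\pm)\ge\Phi_\eps(\pi)-A_\theta/w$.
\end{lemma}

\begin{proof}
The iterates are monotone in time, so they converge. By induction they are monotone in $z$; the
hypothesis on $\pi$ is what preserves the order between $z=-1$ and $z=0$. The limit profile
satisfies $\sx_z=X_\eps(\bar\sy_z)$ for $z\ge0$. By continuity $\pi_w^\pm$ is a fixed point.

Write $\Delta$ for the forward difference in space. We claim that
\begin{align}
\big|V_\eps(\bar\sy_{z+1})-V_\eps(\bar\sy_z)-C\,J(X_\eps(\bar\sy_z),\Delta\bar\sy_z)\big|
&\le A_\theta\,\mu_2(\Delta\bar\sy_z)^2,\label{eq:TV}\\
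\big|U(\bar\sx_{a+1})-U(\bar\sx_a)-C\,J(\Delta\bar\sx_a,\sy_{a+1})\big|
&\le A_\theta\,\mu_2(\Delta\bar\sx_a)^2.\label{eq:TU}
\end{align}
By (\ref{eq:chi}), $V_\eps(\sy)$ is the integral of $\chi\log\chi$ against
$\cc_\eps\otimes\sy^{\otimes C}$, where $\chi=\frac12\sum_{s=\pm1}(1+sm)\prod_{k=1}^C(1+su_k)$.
Here $|u_k|\le\theta$, so $\chi\ge(1-\theta)^C$ and the kernel is smooth. Likewise $U(\sx)$ is the
integral of the smooth kernel $(\theta C/K)\Lambda(\theta m_1\cdots m_K)$ against
$\sx^{\otimes K}$. We expand these multilinear forms around $\bar\sy_z$ and $\bar\sx_{a+1}$. The
linear terms are the ones displayed, by (\ref{eq:P1}). Every other term contains the difference at
least twice, and we apply (\ref{eq:P4}) in two of these variables. This proves the claim.

We have $\Delta\bar\sy_z=(\sy_{z+1}-\sy_{z+1-w})/w$, so $|\mu_2(\Delta\bar\sy_z)|\le1/w$. By
monotonicity $\sum_z|\mu_2(\Delta\bar\sy_z)|\le1$. The same holds for $\bar\sx$. Thus the right
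sides of (\ref{eq:TV}) and (\ref{eq:TU}) sum to at most $A_\theta/w$.

Next, $J(X_\eps(\bar\sy_z)-\sx_z,\Delta\bar\sy_z)\ge0$ for all $z$. For $z\ge0$ the first argument
vanishes. For $z<0$ both arguments are increments in the order $\preceq$ in case (a), and both are
decrements in case (b), so (\ref{eq:P2}) applies. Summing over $\mathbb Z$ we obtain
\begin{align*}
\Big[V_\eps(Y(\sx))+U(\sx)\Big]_{\sx=\pi}^{\sx=\pi_w^\pm}+\frac{A_\theta}{w}
&\ge C\sum_zJ(\sx_z,\Delta\bar\sy_z)+C\sum_aJ(\Delta\bar\sx_a,\sy_{a+1})\\
&=C\sum_a\big[J(\bar\sx_a,\Delta\sy_a)+J(\Delta\bar\sx_a,\sy_{a+1})\big]\\
&=C\Big[J(\sx,Y(\sx))\Big]_{\sx=\pi}^{\sx=\pi_w^\pm}.
\end{align*}
The second line moves the average from one argument of $J$ to the other, and the last sum
telescopes. All sums converge absolutely, because (\ref{eq:P2}) gives
$|J(\sa,\Delta\sy_a)|\le|I(\Delta\sy_a)|$ for every $\sa\in\cP$, and similarly for
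$\Delta\bar\sx_a$. This is the stated inequality.
\end{proof}

Letting $w\to\infty$ in the lemma, we find
\begin{equation}\label{eq:compar}
\Phi^*_\theta(\eps)\ge\Phi_\eps(\pi)\qquad
\text{whenever }X_\eps(Y(\pi))\succeq\pi\text{ or }X_\eps(Y(\pi))\preceq\pi.
\end{equation}
A fixed point at $\eps$ satisfies one of these conditions at every other $\eps'$. Hence, if $\pi$ is
a maximizing fixed point at $\eps$,
\[
\Phi^*_\theta(\eps')\ge\Phi^*_\theta(\eps)+(\eps'-\eps)\,g(Y(\pi))\qquad\text{for all }\eps'\in[0,1].
\]
So $\Phi^*_\theta$ is convex and Lipschitz. At every interior point of differentiability,
\begin{equation}\label{eq:slope}
(\Phi^*_\theta)'(\eps)=g(Y(\pi))\qquad\text{for all maximizing fixed points }\pi .
\end{equation}

\section{Free energy and selection of the saddle point}\label{sec:free}

\subsection{Soft checks}

\begin{proposition}\label{pr:soft}
For $\theta<1$ and all $\eps\in[0,1]$ we have $F_n(\eps)/n\to\Phi^*_\theta(\eps)$.
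\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pin} the functions $F_n/n$ are convex and uniformly Lipschitz. Let $f$ be a
uniform limit along a subsequence. We show that $f=\Phi^*_\theta$.

At $\eps=1$ we have $Z_\theta=\prod_\alpha(1+\theta\sigma_\alpha)$, and $\one$ is the only fixed point.
Lemma~\ref{lem:count} gives
\[
f(1)=\frac{\theta C}{2K}\big[\Lambda(\theta)+\Lambda(-\theta)\big]=U(\one)=\Phi^*_\theta(1).
\]
It therefore suffices to prove $f'(\eps)=(\Phi^*_\theta)'(\eps)$ at each $\eps\in(0,1)$ where both
derivatives exist. Fix such an $\eps$, a maximizing fixed point $\pi$, and $L>2w$. Both parts of
Lemma~\ref{lem:front} apply to $\pi$.

\emph{Two ways of opening the ring.} The \emph{cut} ring is the ring design without the checks at
positions $L-w+1,\dots,L-1$. The \emph{seeded} ring is the ring design with all spins of the blocks
$L-w,\dots,L-1$ revealed. By Lemma~\ref{lem:conc}, (\ref{eq:B}) and Proposition~\ref{pr:ring},
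\begin{equation}\label{eq:open}
|F_{\rm cut}-LF_n|\le A_\theta wn+o(n),\qquad |F_{\rm seed}-LF_n|\le A_\theta wn+o(n),
\end{equation}
uniformly in $\eps$. The constant does not depend on $L$.

\emph{Local bounds.} Explore the neighbourhood of a spin $i$ of block $z$ to a fixed depth. Given
$\sigma$ and the patterns of the checks, the slots of each block and sign are attached uniformly to
the sockets of that block and sign. By Lemma~\ref{lem:count} the neighbourhood, with its spins and
outputs, therefore converges in total variation to the following tree. The root spin is uniform.
An unexplored socket in block $z'$ is free with probability $1-\theta$. Otherwise it leads to a check
at a uniform position $a\in\{z'-w+1,\dots,z'\}$, and it is free after all if that position was cut.
The other $K-1$ slots of the check lie in independent uniform blocks of $\{a,\dots,a+w-1\}$. Their
spins are drawn from $\psi_\theta$ conditioned on the parent spin.

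On this tree the laws of the posterior means obey (\ref{eq:cDE}) on $\mathbb Z_L$, with
$\sy_a=\zero$ at cut positions and $\sx_z=\one$ in seeded blocks. Discarding the data outside the
neighbourhood increases $H(\sigma_i|D^i)$. Revealing the spins on its boundary decreases
$H(\sigma_i|D^i)$, and makes the outside irrelevant by the Markov property of the Gibbs measure. So
for an unseeded block $z$ and any fixed number of iterations,
\begin{equation}\label{eq:local}
g(\bar\sy_z^{\,\rm low})-o(1)\le\log2-I(\cc)-H(\sigma_i|D^i)\le g(\bar\sy_z^{\,\rm up})+o(1).
\end{equation}
The two iterations are started from $\zero$ and from $\one$, respectively, on the unseeded blocks.

No check of the cut ring wraps around. By induction, its iterates from $\one$ lie below those of
Lemma~\ref{lem:front}(a) for $0\le z<L$. In the seeded ring, an update at $0\le z<L-w$ involves only
blocks in this range and seeded blocks. By induction, its iterates from $\zero$ lie above those of
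Lemma~\ref{lem:front}(b) in this range. The first limit profile lies below $\pi_w^+$ and the second
lies above $\pi_w^-$. We insert (\ref{eq:local}) in (\ref{eq:deriv}), let $n\to\infty$, and then let
the number of iterations grow. This gives
\begin{equation}\label{eq:sandwich}
\limsup_n\frac{F'_{\rm cut}(\eps)}{Ln}\le g(Y(\pi_w^+)),\qquad
\liminf_n\frac{F'_{\rm seed}(\eps)}{Ln}\ge\Big(1-\frac wL\Big)g(Y(\pi_w^-)).
\end{equation}

\emph{Conclusion.} The functions $F_{\rm cut}$ and $F_{\rm seed}$ are convex. For small $\eta>0$,
(\ref{eq:open}) and (\ref{eq:sandwich}) thus give
\begin{align*}
\frac{f(\eps)-f(\eps-\eta)}{\eta}&\le g(Y(\pi_w^+))+\frac{2A_\theta w}{L\eta},\\
\frac{f(\eps+\eta)-f(\eps)}{\eta}&\ge\Big(1-\frac wL\Big)g(Y(\pi_w^-))-\frac{2A_\theta w}{L\eta}.
\end{align*}
Letting $L\to\infty$ and then $\eta\to0$, we get $g(Y(\pi_w^-))\le f'(\eps)\le g(Y(\pi_w^+))$. By
Lemma~\ref{lem:front}, every limit point of $\pi_w^\pm$ as $w\to\infty$ is a maximizing fixed point.
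By (\ref{eq:slope}) both bounds tend to $(\Phi^*_\theta)'(\eps)$.
\end{proof}

\subsection{Hard checks: proof of Theorem \ref{th:main}}

From now on $L=w=1$, $n=M$ and $\eps=0$. We first show that
\begin{equation}\label{eq:cont}
\lim_{\theta\to1}\Phi_\theta^*(0)=\Phi_1^*(0).
\end{equation}
The recursion and the functional are jointly continuous in $(\theta,\sx)$. Limit points of maximizers
are therefore fixed points at $\theta=1$, which bounds the $\limsup$. Conversely, let $\pi$ be a
maximizing fixed point at $\theta=1$. Lowering $\theta$ lowers $Y(\pi)$ in the order $\preceq$, so
(\ref{eq:compar}) applies to $\pi$ for every $\theta<1$. This bounds the $\liminf$.

Consider now the planted ensemble with hard checks and all $CM/K$ of them present. On it we evaluate
the \emph{soft} observable $\log Z_\theta$, with $\theta<1$. We use Lemma~\ref{lem:conc} to compare with
the ensemble of Proposition~\ref{pr:soft}. The sum over $(t,s)$ in that lemma is at most
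$2(1-\theta)M+1$. Hence, with overwhelming probability,
\begin{equation}\label{eq:softobs}
\Big|\frac1M\log Z_\theta(G,m)-\Phi^*_\theta(0)\Big|\le A_0(1-\theta)B_\theta+o(1).
\end{equation}
The law of $(G,\sigma,m)$ in section~\ref{sec:defs} has density $\mathcal N/Z_1(G,0)$ with respect to
this planted ensemble. By (\ref{eq:grif}) and Lemma~\ref{lem:count} the density is at most $M^{O(1)}$.
So (\ref{eq:softobs}) also holds with overwhelming probability for the Gallager ensemble, in which we
work from here on.

Comparing weights term by term gives $Z_\theta\ge\big(\frac{1+\theta}2\big)^{CM/K}Z_1$. In the other
direction, given $G$ the outputs have density $Z_1(G,m)/Z_1(G,0)$ with respect to $\cc^{\otimes M}$.
By (\ref{eq:grif}),
\[
\E\Big[\frac{Z_\theta(G,m)}{Z_1(G,m)}\,\Big|\,G\Big]\le\frac{Z_\theta(G,0)}{Z_1(G,0)}\le1 .
\]
Thus $Z_\theta\le e^{\sqrt M}Z_1$ with probability at least $1-e^{-\sqrt M}$. Since
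$(1-\theta)B_\theta\to0$ as $\theta\to1$, these two bounds, (\ref{eq:cont}) and (\ref{eq:softobs}) show
that $M^{-1}\log Z_1\to\Phi_1^*(0)$ in probability.

Finally,
\[
-\frac1M\log P(\sigma|G,m)=R\log2-\frac1M\sum_i\log(1+m_i\sigma_i)+\frac1M\log Z_1(G,m).
\]
The fraction of positive spins tends to $1/2$, by Lemma~\ref{lem:count} and the density bound. So the
middle average tends to $I(\cc)$ by the law of large numbers. With (\ref{eq:sPhi}) this proves
convergence in probability to $s^*(\cc)$. There are at most $2^M$ codewords, so
$-\log P(\sigma|G,m)$ exceeds $M\log2+u$ with probability at most $e^{-u}$. This gives uniform
integrability, and hence convergence in $L^1$. \qed

\section{Critical noise levels}\label{sec:crit}

\subsection{The phase boundary below the Nishimori temperature}

As in \cite{NSB} we fix $\kappa=p/q\in[0,1]$. Let $\cc_q$ be the channel (\ref{eq:bac}) for
$0\le q\le1/(1+\kappa)$. It keeps its input with probability $1-(1+\kappa)q$, and otherwise replaces
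it by an independent symbol whose law does not depend on $q$. Raising $q$ thus amounts to erasing
outputs at random and refilling them with independent noise. By Theorem~\ref{th:main}, $s^*(\cc_q)$
is nondecreasing. We put
\[
q_c=\sup\{q:\ s^*(\cc_q)=0\}.
\]
Decoding at temperature $T=1/\beta$ returns the signs of the magnetizations of the measure
proportional to $P(\tau|G,m)^\beta$. At $T=0$ this measure is uniform on the most likely codewords.

\begin{theorem}\label{th:thr}
Let $3\le C<K$. If $q<q_c$, decoding at any temperature $0\le T\le1$ returns the whole word $\sigma$
with probability tending to one. If $q>q_c$, every decoder returns $\sigma$ with probability tending
to zero, and its expected fraction of wrong bits is bounded away from zero.
\end{theorem}

\begin{proof}
Let $q>q_c$ and $\delta=e^{-Ms^*(\cc_q)/2}$. Any decoder succeeds with probability at most
$\delta+\Pr[P(\sigma|G,m)>\delta]$, which tends to zero by Theorem~\ref{th:main}. The statement on
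wrong bits is Fano's inequality applied to each bit.

For $q<q_c$ we use a known passage from entropy to block error through erasures and the minimum
distance; see for instance \cite{Kas}. Choose $q'\in(q,q_c)$. The channel $\cc_{q'}$ is obtained from
$\cc_q$ by erasing and refilling a random set $S$ of outputs, of density $\eta>0$. Everything below
is conditional on $G$, and $m_{\sim i}$ denotes all outputs except the $i$-th. Theorem~\ref{th:main}
at $q'$ gives
\[
o(M)=H(\sigma|S,m_{S^c})\ge I(\sigma;m_S|S,m_{S^c})\ge\eta\sum_iI(\sigma_i;m_i|m_{\sim i}).
\]
The last step is the chain rule, together with the fact that on a memoryless channel further outputs
can only decrease the information carried by $m_i$.

The mutual information of $\cc_q$ is a continuous function of the mean of its input, and it vanishes
only when that mean is $\pm1$. Hence $M^{-1}\sum_iH(\sigma_i|m_{\sim i})\to0$, and bitwise decoding
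makes $o(M)$ errors on average. For $C\ge3$ there is $\gamma>0$ such that the minimum distance exceeds
$\gamma M$ with probability tending to one \cite{Gal,OVZ}. Rounding to the nearest codeword therefore
recovers $\sigma$ with probability tending to one.

It follows that $\E\max_\tau P(\tau|G,m)\to1$, and so $P(\sigma|G,m)>1/2$ with probability tending to
one. Raising a distribution to a power $\beta\ge1$ and normalizing does not decrease its largest
weight. On this event all magnetizations therefore have the correct sign.
\end{proof}

\subsection{Large degrees}

In \cite{NSB} only the two solutions $\one$ and $\xbp$ are compared. We now show that this is exact at
large degrees. In the rest of this section $K\to\infty$ at a fixed rate $R\in(0,1)$, and $O$ refers to
this limit.

\begin{theorem}\label{th:large}
Let $\gamma>0$. For all sufficiently large $K$, and uniformly over channels with
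$\gamma\le\mu_2(\cc)\le1-\gamma$, we have $s^*(\cc)=\max\{0,s(\xbp)\}$ and
\begin{equation}\label{eq:slarge}
s(\xbp)=R\log2-I(\cc)+(1-R)W(\cc)+O\big(K^2\mu_2(\cc)^{2K}\big).
\end{equation}
For the binary asymmetric channel, let $\mathcal I(q)=I(\cc_q)$, let $q_0$ solve
$\mathcal I(q_0)=R\log2$, and write $\mu_l=\mu_l(\cc_{q_0})$. Then
\begin{equation}\label{eq:qlarge}
q_c=q_0+\frac{1-R}{\mathcal I'(q_0)}\sum_{l\ge2}\frac{(-1)^l\mu_l^K}{l(l-1)}+O\big(K^2\mu_2^{2K}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $(\sx,\sy)$ solve (\ref{eq:DE}) and put $t=\mu_2(\sy)=\mu_2(\sx)^{K-1}$. By (\ref{eq:JI}) we have
$I(\sy)\le t$. If $t=1$, then $\sx=\one$. Two cases remain.

\emph{The case $K^{-2}<t<1$.} We show that $s(\sx)<0$. This is an asymmetric counterpart of the
negativity lemma of \cite{KRU}. The Bhattacharyya parameter $\mathcal B(\sa)=\int\sqrt{1-m^2}\,d\sa$ is
multiplicative under $\vn$, and $1-\mu_2\le\mathcal B\le\sqrt{1-\mu_2}$. Hence
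\[
1-t\le K(1-\mu_2(\sx))\le K\mathcal B(\sy)^{C-1}\le K(1-t)^{(C-1)/2},
\]
so that $t\le2\log K/(C-3)$. On the other hand, $t>K^{-2}$ gives $1-\mu_2(\sx)\le2\log K/(K-1)$. For
even $l$ we have $1-\mu_l\le\min\{1,l(1-\mu_2)\}\le\sqrt{l(1-\mu_2)}$. So (\ref{eq:JI}) gives
$I(\one-\sx)=O(\sqrt{\log K/K})$. Using (\ref{eq:P3}),
\begin{align*}
s(\sx)&=R\log2-I(\sx\vn\sy)+C\,J(\one-\sx,\sy)+(1-R)J(\sx,\sy)\\
&\le R\log2-I(\sx)+2Ct\,I(\one-\sx)+t=-(1-R)\log2+o(1).
\end{align*}

\emph{The case $t\le K^{-2}$.} By (\ref{eq:P1}) we have $I(\sx-\cc)\le Ct\le1/K$. By (\ref{eq:P3}),
$\mu_2(\sx)\le\mu_2(\cc)+2/K$, and therefore
\[
t\le(\mu_2(\cc)+2/K)^{K-1}=O(\mu_2(\cc)^K).
\]
The same estimate shows that for large $K$ one iteration of (\ref{eq:DE}) preserves the bound
$t\le K^{-2}$. So $\xbp$ belongs to this case. It is the only solution that does. Indeed
$\xbp\preceq\sx$, and (\ref{eq:P1}), (\ref{eq:P2}) and the series (\ref{eq:JI}) give
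\[
I(\sx-\xbp)\le C\,I(\sy-\sy_{\rm BP})\le CK\mu_2(\sx)^{K-2}I(\sx-\xbp).
\]
The factor on the right tends to zero. So $I(\sx-\xbp)=0$, and $\sx=\xbp$ by (\ref{eq:P3}) and
(\ref{eq:P4}). This proves $s^*=\max\{0,s(\xbp)\}$.

\emph{The value of $s(\xbp)$.} For $\sa\preceq\sa'$ we change one factor of $W$ at a time and use
(\ref{eq:P2}) and (\ref{eq:P3}). This gives
\begin{equation}\label{eq:Wlip}
0\le W(\sa')-W(\sa)\le K\,J(\sa'-\sa,\sa'^{\,\cn(K-1)})\le2K\mu_2(\sa')^{K-1}I(\sa'-\sa).
\end{equation}
Repeated use of (\ref{eq:P1}) turns (\ref{eq:s}) into
\[
s(\sx)=R\log2-I(\cc)+(1-R)W(\sx)-\sum_{k=0}^{C-1}J(\sx-\cc\vn\sy^{\vn k},\sy).
\]
Since $\cc\preceq\cc\vn\sy^{\vn k}\preceq\sx$, each term of the sum lies in $[0,2Ct^2]$. By
(\ref{eq:Wlip}), $0\le W(\sx)-W(\cc)\le2KCt^2$. This proves (\ref{eq:slarge}).

\emph{The threshold.} The function $\mathcal I$ is convex, is smooth in the interior of its domain, and
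decreases to its only zero at $q=1/(1+\kappa)$. Hence $\mathcal I'(q_0)<0$. Consider the window
$|q-q_0|\le2\mu_2^K/|\mathcal I'(q_0)|$. In it $\mu_2(\cc_q)^K=O(\mu_2^K)$, so (\ref{eq:slarge}) and
(\ref{eq:Wlip}) give
\[
s(\xbp)=|\mathcal I'(q_0)|(q-q_0)+(1-R)W(\cc_{q_0})+O(K^2\mu_2^{2K}).
\]
As $|W(\cc_{q_0})|\le\mu_2^K$, this changes sign inside the window. Monotonicity of $s^*(\cc_q)$ then
gives (\ref{eq:qlarge}).
\end{proof}

\subsection{A special case: the Z-channel}

For $\kappa=0$ put $r=(1-q_0)/(1+q_0)$. Then (\ref{eq:bac}) gives
\[
\mu_l=\frac{r}{1+r}\big(1+(-1)^lr^{l-1}\big),\qquad\text{in particular }\mu_2=r .
\]
The term $l=2$ of (\ref{eq:qlarge}) is the correction to the Shannon limit found in
\cite[section 5.1]{NSB}. The remainder is stated there as $O(v^K)$, where for this channel
$v=\max\{(1-q_0^2)\mu_3,\mu_2^2\}$. However, $\mu_4$ is strictly larger than $\mu_2^2$ and than
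$\sup\{\mu_l:l\ge3,\ l\ne4\}$. The true remainder is therefore asymptotic to
$(1-R)\mu_4^K/(12\,\mathcal I'(q_0))$, which is exponentially larger than $v^K$.

Asymmetry is often removed by transmitting $(\sigma_i\omega_i)_i$, with a uniformly random word
$\omega$ known to the receiver. This is a random coset of the code. Its BP threshold was compared
with that of the linear code in \cite{WKP}. We can now compare the thresholds of optimal decoding.

Using a random coset is the same as using the linear code on the symmetric channel
$\frac12(\cc_q+\check\cc_q)$. This channel has the same even moments and mutual information as $\cc_q$,
and its odd moments vanish. The proofs of Theorems \ref{th:thr} and \ref{th:large} apply to this family
without change. Subtracting the two expansions gives
\begin{equation}\label{eq:coset}
q_c-q_c^{\rm coset}=\frac{1-R}{|\mathcal I'(q_0)|}\sum_{l\ge3\ {\rm odd}}\frac{\mu_l^K}{l(l-1)}+O(K^2r^{2K}).
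\end{equation}
All terms of the sum are positive. The one with $l\in\{K,K+1\}$ is asymptotic to $K^{-2}(r/(1+r))^K$.
It dominates the error when $r(1+r)<1$, that is, when $q_0>\sqrt5-2$. This includes all rates
$R\le1/2$, because $\mathcal I(1/4)>0.54\log2$ and $1/4>\sqrt5-2$.

Hence, \emph{on the Z-channel, for every rate $R\le1/2$ and all sufficiently large $K$, the linear code
has a strictly higher threshold than its random coset.} Interchanging the two input symbols reverses the
odd moments. This leaves the inequality unchanged for even $K$ and reverses it for odd $K$.

\section{Discussion}\label{sec:disc}

We have determined the conditional entropy of regular Gallager codes on all binary-input memoryless
channels, for odd as well as even check degrees. The replica symmetric functional is exact, and the
relevant saddle point is the fixed point of largest entropy. Translation symmetry shows that a coupled
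ring has the entropy of the uncoupled code. Cutting or seeding the ring then produces monotone fronts,
and along these only the inequality (\ref{eq:P2}) between ordered distributions is needed.

Several parts of the picture in \cite{NSB} remain unproved. We have not treated biased sources,
temperatures $T>1$, or the complexity of metastable states. For small degrees, Theorem~\ref{th:thr}
characterizes $q_c$ through all fixed points, and we have not shown that $\one$ and $\xbp$ are the only
ones that matter. There the comparison of these two solutions gives a rigorous upper bound on $q_c$,
which is exact unless a third solution acquires positive entropy first. Theorem~\ref{th:large} excludes
this at large degrees.

\appendix

\section{Properties of the message distributions}\label{app:A}

For continuous $\varphi$ the function $(1+mu)\varphi\big(\frac{m+u}{1+mu}\big)$, set to zero where
$mu=-1$, is continuous on $[-1,1]^2$. If $\varphi$ is convex, this function is convex in each variable,
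being the perspective of $\varphi$ composed with an affine map. Both statements also hold for
$\varphi(mu)$. So $\vn$ and $\cn$ are continuous and monotone. Differences of convex functions are dense
in $C[-1,1]$, so monotone sequences in the compact space $\cP$ converge.

Observe a uniform spin $s$ independently through $\sa_1,\dots,\sa_k$. The outputs have density
$\chi=\frac12\sum_{s'=\pm1}\prod_j(1+s'm_j)$ with respect to $\sa_1\otimes\dots\otimes\sa_k$. The
posterior probability of $s$ is $\prod_j(1+sm_j)/(2\chi)$. Taking the expected logarithm gives
\begin{equation}\label{eq:chi}
\sum_jI(\sa_j)-I(\sa_1\vn\cdots\vn\sa_k)=\int\chi\log\chi\,\prod_j\sa_j(dm_j).
\end{equation}
For $k=2$ this is (\ref{eq:P1}).

For $|m|<1$ we have
\[
\partial_m^2\Lambda(mu)=\frac{u^2}{1+mu},\qquad
\partial_u^2\partial_m^2\Lambda(mu)=\frac{2}{(1+mu)^3}>0 .
\]
So $m\mapsto\int\Lambda(mu)\,(\sbb'-\sbb)(du)$ is convex, which proves (\ref{eq:P2}).

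The integrand $\frac12[\Lambda(m)+\Lambda(-m)]$ of $I$ has second derivative $1/(1-m^2)\ge1$. The function
$\int\Lambda(mu)\sbb(du)$ has second derivative at most $\mu_2(\sbb)/(1-|m|)\le2\mu_2(\sbb)/(1-m^2)$.
Comparing second derivatives gives both parts of (\ref{eq:P3}). Finally (\ref{eq:P4}) holds because the
functions $\frac12\sup|\varphi''|\,m^2\pm\varphi(m)$ are convex.

\section{Counting and concentration}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:count}]
In block $z$, let $p_z$ be the fraction of positive spins, $f_z$ the number of free sockets, and $r_z$ the
fraction of these that are positive. Let $\nu_t$ be the empirical law of the patterns of type $t$. Write
${\rm KL}$ for relative entropy, and $d(\cdot)$ for the relative entropy of a binary law with respect to
the uniform one. Terms with $f_z=0$ or $N_t=0$ are omitted.

Draw $G$ from $P_0$ and $\sigma$ uniformly. The value $p_z$ has probability $e^{-nd(p_z)+O(\log n)}$. Given
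$p_z$, a specified sequence of signs on the $Cn-f_z$ slots of the block has probability
\[
\binom{f_z}{r_zf_z}\Big/\binom{Cn}{p_zCn}=2^{-(Cn-f_z)}e^{Cn\,d(p_z)-f_zd(r_z)+O(\log n)}.
\]
We multiply by $\prod_\alpha(1+\theta\sigma_\alpha)$ and sum over the sequences with given $(\nu_t)$. The
contribution of $(p_z,\nu_t)$ to $\mathcal N$ is then
\[
\exp\Big(-S+(C-1)n\sum_zd(p_z)+O(\log n)\Big),\qquad
S=\sum_tN_t{\rm KL}(\nu_t\|\psi_\theta)+\sum_zf_zd(r_z).
\]
Let $\nu_{t,k}$ be the $k$-th marginal of $\nu_t$. Any $K-1$ coordinates of $\psi_\theta$ are independent and
uniform. Hence ${\rm KL}(\nu_t\|\psi_\theta)\ge\sum_{k\ne k_0}d(\nu_{t,k})$ for each $k_0$, and averaging over
$k_0$ gives ${\rm KL}(\nu_t\|\psi_\theta)\ge\frac{K-1}K\sum_kd(\nu_{t,k})$. By convexity of $d$,
\[
Cn\sum_zd(p_z)\le\sum_tN_t\sum_kd(\nu_{t,k})+\sum_zf_zd(r_z)\le\frac{K}{K-1}S .
\]
The contribution is therefore at most $n^{O(1)}\exp\big(-\frac{K-C}{C(K-1)}S\big)$.

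There are polynomially many values of $(p_z,\nu_t)$, so $\mathcal N\le n^{O(1)}$. Since $\mathcal N\ge1$ by
(\ref{eq:grif}), the event $S\le\log^2n$ has overwhelming probability. On this event Pinsker's inequality
gives the stated estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let the count vector $k$ list the number of positive spins in each block and the number of checks of each
type and pattern. Given $k$, we may fix $\sigma$ and the patterns by relabelling. In each class (block, sign)
the graph is then a uniform injection from a set $\mathcal S$ of slots into a set $\mathcal T$ of sockets.
Different classes and the marks are independent.

Expose the images of the slots one at a time, and then the marks. Two choices for the next image are related
by a transposition of sockets, which alters at most two checks. So the resulting martingale has $O(n)$
increments, each at most $4B$. By Azuma's inequality, $f$ lies within $B\sqrt n\log n$ of
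$\bar f(k)=\E[f|k]$ with overwhelming probability. The function $\bar f$ does not depend on $\theta$.

We claim that $|\bar f(k)-\bar f(k')|\le A_0B|k-k'|_1$ for any two possible count vectors, also of different
designs. Choose the spins and the labelled checks of the two systems to agree except at $|k-k'|_1$ places.
Use the same mark wherever the spins agree. In each class, take a uniform injection of
$\mathcal S\cup\mathcal S'$ into $\mathcal T\cup\mathcal T'$ enlarged by $|\mathcal S'\setminus\mathcal S|$ dummy
sockets. Keep the images of $\mathcal S$ that lie in $\mathcal T$, and send the other slots of $\mathcal S$
uniformly to unused sockets of $\mathcal T$. The law of the result is invariant under permutations of
$\mathcal T$, so it is a uniform injection. Do the same for $\mathcal S'$ and $\mathcal T'$.

In each construction at most $|\mathcal S\triangle\mathcal S'|+|\mathcal T\triangle\mathcal T'|$ slots are
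reassigned. Summing over classes, the two systems differ in at most $A_0|k-k'|_1$ checks and marks. This
proves the claim.

Both assertions now follow from Lemma~\ref{lem:count}. The exceptional events contribute negligibly, because
the total oscillation of $f$ is $O(Bn)$.
\end{proof}

\end{document}
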